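# The position of the front in the Fisher–KPP equation with non-local advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+\nabla\cdot((K*u)u)=\Delta u+u(1-u)$ with compactly supported data. We prove that the spreading speed is exactly $2$ for every integrable attractive kernel, of any strength, as conjectured by Hamel and Henderson. We then locate the front at $2t-\frac{n+2}{2}\log t+O(1)$ for localized attractive kernels of any strength, and for repulsive kernels below an explicit threshold. For attractive kernels on the line, this law holds if and only if $\int x^2|K|<\infty$. For heavier power tails the delay is a power of $t$, and for moderate attraction we compute its coefficient in closed form. In dimension $n\ge2$ the results concern bounded solutions; on the line we prove that all solutions are bounded.

## 1. Introduction

We consider
$$u_t+\nabla\cdot(vu)=\Delta u+u(1-u),\qquad v=K*u,\qquad x\in\mathbb R^n. \tag{1.1}$$
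Throughout, $u_0\in L^\infty$ is non-negative, non-zero and compactly supported, and
$$K(x)=\kappa(|x|)\,\frac{x}{|x|}\in L^1(\mathbb R^n;\mathbb R^n).$$
For $n=1$ this only says that $K$ is odd and integrable. We call $K$ *attractive* if $\kappa\le0$. The main example is the Keller–Segel system
$$u_t+\chi\nabla\cdot(u\nabla \psi)=\Delta u+u(1-u),\qquad -d\Delta \psi+\psi=u, \tag{KS}$$
which is attractive for $\chi\geq0$.

For $n\ge 2$ we assume, as in [HH], that $u$ is global and bounded. For $n=1$ we prove this (Proposition 2.2).

### Previous results

Hamel and Henderson [HH, Theorem 1.1] treated bounded solutions on the line, with $K$ bounded and monotone on each half-line. They proved that the spreading speed lies between $2$ and an explicit $c^*$, which exceeds $2$ unless $K=0$. For compactly supported $K$ they also proved the lower bound $2t-\frac32\log t$ on the position of the front. They conjectured that the speed is $2$ for attractive kernels.

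The best result on this conjecture that I know is due to Salako, Shen and Xue [SSX]. They obtain speed $2$ for (KS) on the line under the smallness conditions
$$0<\chi<d,\qquad \Big(1+\frac{(\sqrt d-1)_+}{2(\sqrt d+1)}\Big)\chi\le d,$$
and they conjecture that attraction never increases the speed. For large $\chi$, Henderson and Rezek [HR] construct travelling waves and observe speed $2$ numerically.

Travelling waves are studied further in [He, GHT, AHS, Sh]; in particular, strong repulsion speeds them up. Ibrahim and Yue [IY] recently proved local stability of the critical wave for sufficiently weak, exponentially localized interactions. For $K=0$, the front position
$$m(t)=2t-N\log t,\qquad N=\frac{n+2}{2},$$
is due to Bramson [Br] and Gärtner [Ga]. I know of no earlier result that locates the front of (1.1) up to $O(1)$ for compactly supported data and $K\ne0$.

### New results

We measure the repulsive part of $K$ by
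$$\Lambda(\lambda)=\lambda\int_{\mathbb R^n}\kappa_+(|z|)\,\frac{z_1}{|z|}\,\sinh\frac{\lambda z_1}{2}\,dz\in[0,\infty],\qquad\lambda>0 .$$
Thus $\Lambda\equiv0$ for every attractive kernel. We write $\widehat K(\xi)=\int K(x)e^{-ix\cdot\xi}dx$.

**Theorem A (speed).** *If $\Lambda(\lambda)\le1$, then $u(t,x)\le Ce^{(1+\lambda^2)t-\lambda|x|}$ for $t\ge1$. If $\Lambda(1)\le 1$, and in particular if $K$ is attractive, the spreading speed is exactly $2$:*
$$\liminf_{t\to\infty}\inf_{|x|\le ct}u>0\quad(0<c<2),\qquad \lim_{t\to\infty}\sup_{|x|\ge ct}u=0\quad(c>2).$$

**Theorem B (logarithmic delay).** *Assume that $\Lambda(\lambda_0)\le1$ for some $\lambda_0>1$. If $n=1$, assume $\int x^2|K|<\infty$. If $n\ge2$, assume $\int e^{c|x|}|K|<\infty$ for some $c>0$. Then*
$$u(t,x)\le C(1+z)e^{-z}\qquad\text{whenever } t\ge1,\ z=|x|-m(t)\ge0, \tag{1.2}$$
$$\liminf_{t\to\infty}\ \inf_{|x|\le m(t)}u(t,x)>0. \tag{1.3}$$
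*If also $\sup|\widehat K|<2$, then $\lim_{L\to\infty}\limsup_{t\to\infty}\sup_{|x|\le m(t)-L}|u-1|=0$. For $n=1$, (1.2) holds without the second moment assumption.*

**Theorem C (the moment condition is sharp).** *Let $n=1$ and let $K$ be attractive. Then (1.3) holds if and only if $\int x^2|K|<\infty$.*

**Theorem D (heavy tails).** *Let $n=1$, let $K$ be attractive, and suppose that $\int_y^\infty|K|\sim Ay^{-q}$ as $y\to\infty$, where $A>0$ and $0<q<2$. Put $\gamma=\frac{2-q}{2+q}$.*

*(a) There are $0<\theta_1<\theta_2$ such that*
$$\lim_{t\to\infty}\sup_{|x|\ge2t-\theta_1t^\gamma}u=0,\qquad \liminf_{t\to\infty}\inf_{|x|\le 2t-\theta_2t^\gamma}u>0 .$$

*(b) Suppose also that $\sup|\widehat K|<2$, which holds if $\|K\|_1<2$. Put*
$$\Theta(A)=\frac{2+q}{2-q}\left(\frac{\sqrt\pi\,\Gamma(\frac12+\frac1q)}{\Gamma(\frac1q)}\right)^{\frac{2q}{2+q}}A^{\frac2{2+q}} .$$
*Then $u\to0$ uniformly on $\{|x|\ge2t-\theta t^\gamma\}$ if $\theta<\Theta(A)$, and $u\to1$ uniformly on $\{|x|\le2t-\theta t^\gamma\}$ if $\theta>\Theta(A)$.*

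For (KS), $K=\chi\nabla G_d$, where $G_d$ is the Green function of $1-d\Delta$. If $\chi<0$ and $d\lambda^2<4$, integration by parts gives
$$\Lambda(\lambda)=\frac{|\chi|\lambda^2}{2}\int G_d\cosh\frac{\lambda z_1}2\,dz=\frac{2|\chi|\lambda^2}{4-d\lambda^2}.$$

**Corollary.** *Consider a bounded solution of (KS) in any dimension.*

1. *If $\chi\ge0$, or if $\chi<0$ and $2|\chi|+d<4$, then (1.2) and (1.3) hold.*
2. *If $\chi<0$ and $r=\sqrt{2|\chi|+d}\ge2$, the speed is at most $r/2+2/r$.*

Solutions of (KS) are also known to be bounded when $n=2$ [HSZ]. As $d\to0$, the threshold in the corollary tends to $|\chi|=2$, and the speed bound tends to $\sqrt{|\chi|/2}+\sqrt{2/|\chi|}$. These are exactly the pulled–pushed threshold and the pushed speed of the limiting local equation (see [AHS]).

I do not determine the exact speed under strong repulsion, the exact delay when $q=2$, or the coefficient in Theorem D when $\sup|\widehat K|\ge2$.

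### Method and credit

Equation (1.1) has no comparison principle. For upper bounds we symmetrize the interaction term, as in the classical virial identity for aggregation equations. This shows that a suitable *spatial average* of $e^{x_1-2t}u$ is a subsolution of the heat equation. The average also satisfies a Robin inequality, so we can use a half-space barrier in the spirit of [HNRR, NRR].

For lower bounds we average $\log u$ against a moving probability density, a device that goes back to Nash (see [FS]).

The exponent $\gamma$ was found for non-local *competition* in [Pe, BHR]. For a related local equation, Bouin and Henderson [BH] obtained a sharp coefficient, characterized through an ODE.

## 2. Preliminaries

Constants $c,C>0$ may depend on $K$, $u_0$ and $M:=\max(1,\sup u)$. If $O$ is orthogonal, then $u(t,Ox)$ also solves (1.1), and all estimates below are uniform in $O$.

Duhamel's formula gives a unique solution for as long as it stays bounded. Convolution with $K$ preserves Hölder spaces. By the usual bootstrap, a bounded solution is therefore smooth, with bounded derivatives away from $t=0$.

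We regard (1.1) as a linear divergence-form equation with bounded coefficients $v$ and $1-u$, and use three classical facts [Ar, AS].

**(F1)** On time intervals of bounded length, the fundamental solution has uniform two-sided Gaussian bounds. In particular, $u\le C_Te^{-|x|^2/C_T}$ for $t\le T$, and $u\ge C_T^{-1}e^{-C_T|x|^2}$ for $1\le t\le T$.

**(F2)** $u(t,x)\le C_R\,u(t+1,x')$ for $t\ge1$ and $|x-x'|\le R$.

**(F3)** $u(t,x)\le C\int_{t-1}^t\int_{B_1(x)}u$ for $t\ge1$.

They have the following consequence.

**(F4)** For all $R,\nu>0$ there is $\delta>0$ such that, if $t\ge2$ and $u(t,x)\le\delta$, then $u(t,\cdot)+|v(t,\cdot)|\le\nu$ on $B_R(x)$.

Indeed, (F2) gives $u(t-1,\cdot)\le C_{R'}\delta$ on $B_{R'}(x)$. By (F1), $u(t,\cdot)\le CC_{R'}\delta+o(1)$ on $B_{R'/2}(x)$, where $o(1)\to0$ as $R'\to\infty$. Since $K\in L^1$, (F4) follows by taking $R'$ large and then $\delta$ small.

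For $0<\varepsilon\le\frac12$ put
$$\rho(x)=\prod_{i=1}^n\operatorname{sech}(\varepsilon x_i)\le 2^ne^{-\varepsilon|x|}.$$

**Lemma 2.1.** *Let $J\in L^1$ be even and non-negative. There is an integrable weight $\omega>0$ with $|\nabla\omega|\le\sqrt n\,\varepsilon\omega$ and $|\Delta\omega|\le n\varepsilon^2\omega$ such that*
$$\|J*f\|_\omega\le\sqrt2\,\|J\|_1\|f\|_\omega,\qquad\text{where }\|f\|_\omega^2=\int\omega|f|^2 .$$

*Proof.* If $J=0$, take $\omega=\rho$. Otherwise take $\omega=\sum_{j\ge0}2^{-j}(J/\|J\|_1)^{*j}*\rho$. It inherits the derivative bounds from $\rho$, and $J*\omega\le2\|J\|_1\omega$. Now integrate the inequality $|J*f|^2\le\|J\|_1\,J*|f|^2$ against $\omega$. ∎

**Proposition 2.2.** *If $n=1$, the solution is global and bounded.*

*Proof.* Apply Lemma 2.1 with $J=|K|$ and $\varepsilon$ small. On the interval of existence,
$$\frac d{dt}\int\omega u\le2\int\omega u+\varepsilon\|v\|_\omega\|u\|_\omega-\|u\|_\omega^2\le 2\int\omega u-\frac{(\int\omega u)^2}{2\int\omega}.$$
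The same holds for translates of $\omega$. Hence $\int_x^{x+1}u(t,\cdot)\le C$ uniformly in $t$ and $x$.

Let $M_T=\sup_{t\le T}\|u(t)\|_\infty$. Approximate $K$ in $L^1$ by bounded, compactly supported kernels. This gives, for any $\nu>0$ and $t\le T$,
$$|v|\le B:=\nu M_T+C_\nu,\qquad C_\nu\ge1 .$$
Apply Duhamel's formula on $[(t-\tau)_+,t]$, with $\tau=(c/B)^2$ and $c$ small:
$$\|u(t)\|_\infty\le\|u_0\|_\infty+C\tau^{-1/2}+(CB\sqrt\tau+\tau)M_T\le \|u_0\|_\infty+C'B+\tfrac12M_T .$$
Here $C'$ is independent of $\nu$ and $T$. The choice $\nu=1/(4C')$ bounds $M_T$ independently of $T$. ∎

The next lemma uses a Lyapunov function that is standard in chemotaxis (see, e.g., [HZ]).

**Lemma 2.3.** *Suppose $\sup|\widehat K|<2$. If $t_j\to\infty$ and $\liminf_j u(t_j+t,x_j+x)\ge\delta>0$ for every $(t,x)$, then $u(t_j,x_j)\to1$.*

*Proof.* Along subsequences, the translates converge to an entire solution $U$ with $\delta\le U\le M$. Put $f=U-1$ and $\Phi=U-1-\log U$, so that $\Phi\asymp f^2$. Since $\int K=0$, the drift is $v=K*f$, and
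$$\begin{aligned}\Phi_t&=\Delta\Phi-\nabla\cdot(vf)-|\nabla\log U|^2+v\cdot\nabla\log U-f^2\\&\le\Delta\Phi-\nabla\cdot(vf)+\tfrac14|v|^2-f^2 .\end{aligned}$$

Write $K=K_1+K_2$ with $K_1=K\mathbf 1_{B_R}$, and apply Lemma 2.1 with $J=|K_2|$. Commuting $\sqrt\omega$ with convolution by $K_1$ and using Plancherel's theorem, we get
$$\|v\|_\omega\le\Big(\sup|\widehat{K_1}|+(e^{\sqrt n\varepsilon R/2}-1)\|K\|_1+\sqrt2\|K_2\|_1\Big)\|f\|_\omega .$$
For $R$ large and all sufficiently small $\varepsilon$, the bracket is at most a fixed $\nu<2$. Then, for $\varepsilon$ small,
$$\frac d{dt}\int\omega\Phi\le\Big(C\varepsilon+\frac{\nu^2}4-1\Big)\|f\|_\omega^2\le-c\int\omega\Phi .$$
Since $\int\omega\Phi$ is bounded for $t\in\mathbb R$, it vanishes. Thus $U\equiv1$. ∎

## 3. Moment inequalities

Let $\varphi\ge0$ be locally $C^{1,1}$, and suppose that it and its first two derivatives grow at most exponentially. By (F1) and the oddness of $K$,
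$$\frac d{dt}\int\varphi u=\int(\Delta\varphi+\varphi)u+\mathcal N(\varphi), \tag{3.1}$$
where
$$\mathcal N(\varphi)=-\int\varphi u^2+\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(x')\big)\cdot K(x-x')\,u(x)u(x')\,dx\,dx' .$$
If $\varphi$ depends on time, one adds $\int\varphi_tu$.

Young's convolution inequality, applied to $\sqrt\varphi\,u$, shows that $\mathcal N(\varphi)\le0$ whenever
$$\tfrac12\big(\nabla\varphi(x)-\nabla\varphi(x')\big)\cdot K(x-x')\le J(x-x')\sqrt{\varphi(x)\varphi(x')} \tag{3.2}$$
for some $J\ge0$ with $\int J\le1$.

**Proof of the upper bounds in Theorem A.** Take $\varphi=e^{\lambda x_1}$ and put $z=x-x'$. The left side of (3.2) equals
$$\lambda\kappa(|z|)\frac{z_1}{|z|}\sinh\frac{\lambda z_1}2\,\sqrt{\varphi(x)\varphi(x')} .$$
So $\Lambda(\lambda)\le1$ implies $\int e^{\lambda x_1}u\le Ce^{(1+\lambda^2)t}$. The same holds in every direction, and (F3) gives the pointwise bound. ∎

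The next lemma localizes this argument.

**Lemma 3.1.** *Assume $\Lambda(\lambda_0)\le1$ for some $\lambda_0>1$. If $n\ge2$, assume also that $K$ has an exponential moment. Then, for $\varepsilon$ small, the function*
$$w(t,y)=\int e^{x_1-2t}\rho(x-2te_1-y)\,u(t,x)\,dx$$
*satisfies $w_t\le\Delta w$ in $(0,\infty)\times\mathbb R^n$.*

*Proof.* The test function $\varphi=e^{x_1-2t}\rho(x-2te_1-y)$ satisfies $\varphi_t+\Delta_x\varphi+\varphi=\Delta_y\varphi$. It therefore suffices to check (3.2).

Write $z=x-x'=h\vartheta$ with $h>0$ and $|\vartheta|=1$. Put $f(r)=\varphi(x'+r\vartheta)$ and $\varepsilon'=\sqrt n\,\varepsilon$. The left side of (3.2) is $\frac12\kappa(h)\int_0^hf''$. Since $|\nabla\log\rho|\le\varepsilon'$ and $-\varepsilon^2\,\mathrm{Id}\le D^2\log\rho\le0$, we have
$$(|\vartheta_1|-\varepsilon')_+^2-\varepsilon^2\le \frac{f''}{f}\le(|\vartheta_1|+\varepsilon')^2,$$
$$f(r)\le\sqrt{f(0)f(h)}\;e^{\vartheta_1(r-h/2)+\varepsilon'h/2}\qquad(0\le r\le h).$$
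In particular, $f''\ge0$ if $|\vartheta_1|\ge2\varepsilon'$. Hence (3.2) holds with
$$J_\varepsilon(z)=\frac{\kappa_+(h)}2(|\vartheta_1|+\varepsilon')^2e^{\varepsilon'h/2}\int_{-h/2}^{h/2}e^{\vartheta_1r}dr+\frac{\kappa_-(h)}2\,\mathbf 1_{\{|\vartheta_1|<2\varepsilon'\}}\,\varepsilon^2h\,e^{3\varepsilon'h/2}.$$

The second term vanishes when $n=1$. When $n\ge2$, its integral tends to $0$ with $\varepsilon$, by the exponential moment.

By radial symmetry, $\Lambda(\lambda_0)<\infty$ implies $\int\kappa_+(|z|)e^{\lambda|z|/2}dz<\infty$ for $\lambda<\lambda_0$. Dominated convergence now gives
$$\int J_\varepsilon\to\Lambda(1)\le\Lambda(\lambda_0)/\lambda_0^2<1 .\qquad∎$$

## 4. An inequality for $\log u$

Let $p_0$ be a $C^1$ probability density such that $p_0$ and $\nabla p_0$ have compact support or Gaussian decay. Put
$$\bar\eta=\int\eta\,p_0,\qquad S=\int|\eta|^2p_0,\qquad I=\int\frac{|\nabla p_0|^2}{p_0},$$
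and assume $I<\infty$. Given $C^1$ functions $\xi(t)\in\mathbb R^n$ and $R(t)>0$, define
$$\eta=\frac{x-\xi}R,\qquad p=R^{-n}p_0(\eta),\qquad b=\xi'+R'\eta,\qquad s=\frac{\nabla p}{p},$$
$$H(t)=\int p\log u\,dx,\qquad \mathcal E(t)=\int p\Big(u+\frac{|v|\,|b+s|}2+\frac{|v|^2}4\Big)dx .$$

**Lemma 4.1.** *For $1\le t_1\le t_2$,*
$$H(t_2)-H(t_1)\ge\int_{t_1}^{t_2}\Big(1-\frac{|\xi'|^2}4-\frac{R'\,\xi'\cdot\bar\eta}2-\frac{SR'^2}4-\frac I{4R^2}-\frac{nR'}{2R}-\mathcal E\Big)dt. \tag{4.1}$$

*Proof.* For $\nu>0$, the function $\ell=\log(u+\nu)$ is bounded and has bounded derivatives. Since $p_t+\nabla\cdot(bp)=0$,
$$\frac d{dt}\int p\ell=\int p\Big(|\nabla\ell|^2+(b-s-v)\cdot\nabla\ell+(1-u-\nabla\cdot v)\frac u{u+\nu}\Big).$$
The sum of the first two terms in the bracket is at least $-\frac14|b-s-v|^2$. Integrate in time and let $\nu\to0$, which is justified by (F1).

Using $-\int p\,\nabla\cdot v=\int p\,v\cdot s$, we find that the resulting rate is
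$$1-\frac14\int p|b-s|^2+\int p\Big(\frac{v\cdot(b+s)}2-\frac{|v|^2}4-u\Big).$$
Finally, $\int p|b-s|^2=|\xi'|^2+2R'\xi'\cdot\bar\eta+SR'^2+I/R^2+2nR'/R$. ∎

**Lemma 4.2.** *For each $c_0\in[0,2)$ there are $\delta,C>0$ such that $u(t,x)\ge\delta$ whenever*
$$t'\ge1,\qquad t\ge t'+C\big(1+|\log u(t',x')|\big),\qquad |x-x'|\le c_0(t-t').$$

*Proof.* Take $p_0$ supported in $B_1$ and $R\ge1$ constant. Let $\xi$ be affine with $\xi(t')=x'$ and $\xi(t)=x$. The integrand in (4.1) is at least
$$1-\frac{c_0^2}4-\frac I{4R^2}-C\sup_{B_R(\xi)}(u+|v|).$$

If $H\le-L$, then $u\le e^{-L}$ somewhere in $B_R(\xi)$. Fix $R$ large and then $L$ large. By (F4), the integrand is at least a fixed $\sigma>0$ at all times $\ge2$ at which $H\le -L$.

By (F2), $H(t'+1)\ge\log u(t',x')-C$. Since $H$ is continuous, it follows that
$$H(t)\ge\min\{-L,\ \log u(t',x')-C+\sigma(t-t'-1)\}.$$
For $t$ as in the statement, the right side equals $-L$. So $u(t,\cdot)\ge e^{-L}$ somewhere in $B_R(x)$, and (F4) gives $u(t,x)\ge\delta$. ∎

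Taking $(t',x')=(1,0)$ gives the lower bound in Theorem A, which is due to [HH] under their assumptions. This completes the proof of Theorem A.

## 5. Proof of Theorem B

### 5.1. The upper bound

Under the hypotheses of Lemma 3.1, we prove the stronger estimate
$$u(t,x)\le C(1+z)\Big(1+\frac{z^2}t\Big)^{-3}e^{-z},\qquad t\ge1,\quad z=|x|-m(t)\ge0. \tag{5.1}$$
In the proof, $z=(z_1,z')$ denotes a point of $\mathbb R^n$. Fix $\varepsilon$ as in Lemma 3.1 and put
$$W(t,z)=t^Nw\big(t,z-(N\log t)e_1\big)=e^{z_1}\int e^{\sigma_1}\rho(\sigma)\,u\big(t,m(t)e_1+z+\sigma\big)\,d\sigma .$$
By Lemma 3.1,
$$\mathcal LW:=W_t-\Delta W+\frac Nt(\partial_1W-W)\le0 .$$
By (F1), $W\le C_Te^{-\varepsilon|z|}$ for $1\le t\le T$.

**Step 1: a Robin inequality.** Let $\mathcal BW=W-\frac2\varepsilon\partial_1W$. Applying $\mathcal B$ multiplies the integrand above by $1-2\tanh(\varepsilon\sigma_1)$, as one sees by differentiating $\rho$ in the definition of $w$. This factor is at most $3$, and it is negative for large $\sigma_1$. Therefore
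$$\mathcal BW(t,z)\le C\int e^{-\varepsilon|\sigma|}u\big(t,m(t)e_1+z+\sigma\big)\,d\sigma\qquad\text{on }\{z_1=0\}. \tag{5.2}$$

**Step 2: a barrier.** Put
$$\eta=\frac z{\sqrt t},\quad j=N+2,\quad B=2j+3,\quad Q=1+B\eta_1^2+|\eta'|^2,\quad G=Q^{-j}.$$
A direct computation gives
$$\frac{t\mathcal LG}G=2+\frac{j(2B+2n-3)}Q-\frac{4j(j+1)(B^2\eta_1^2+|\eta'|^2)}{Q^2}-\frac{2jNB\eta_1}{\sqrt t\,Q}.$$
The right side is at least $2$ on $\{\eta_1=0\}$, and it tends to $2$ as $|\eta|\to\infty$, uniformly in $t\ge1$. In the half-space $\{\eta_1\ge0\}$ it is thus at least $1$ outside a fixed compact subset of $\{\eta_1>0\}$. So for some $C_1>0$,
$$t\mathcal LG\ge G-C_1\eta_1e^{-|\eta|^2/4}\qquad(\eta_1\ge0,\ t\ge1).$$

Let $F=z_1e^{-|\eta|^2/4}$. Since $t^{-N}F$ solves the heat equation, $t\mathcal LF=N(1-\eta_1^2/2)e^{-|\eta|^2/4}$. Choose $\alpha>0$ so small that
$$\alpha N|1-\eta_1^2/2|\,e^{-|\eta|^2/4}\le G,\qquad \frac{2\alpha}\varepsilon e^{-|\eta|^2/4}\le \frac G2 .$$
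Choose $t_0\ge1$ so that $2C_1t_0^{-1/2}\le\alpha$ and $m$ is positive and increasing on $[t_0,\infty)$. For $t\ge t_0$ and $z_1\ge0$, the function
$$\overline W=G+(\alpha-2C_1t^{-1/2})F$$
satisfies
$$\overline W\ge G,\qquad \mathcal L\overline W\ge0,\qquad \mathcal B\overline W\ge G/2\ \text{ on }\{z_1=0\}.$$

**Step 3: closing the estimate.** Let $W^O$ be the function $W$ built from the solution $u(t,Ox)$. For $T>t_0$ put
$$\mathcal M=\max\Big\{1,\ \sup\big\{W^O/\overline W:\ O\text{ orthogonal},\ t_0\le t\le T,\ z_1\ge0\big\}\Big\}<\infty .$$
Let $t\in[t_0,T]$ and $r=|x|-m(t)\ge0$. Choosing $O$ with $Oe_1=x/|x|$ and taking $z=re_1$, we obtain
$$\int_{B_1(x)}u(t,\cdot)\le C\mathcal M(1+r)(1+r^2/t)^{-3}e^{-r}. \tag{5.3}$$
Interpolating with $u\le M$ gives, for all $x$,
$$\int_{B_1(x)}u(t,\cdot)\le C\sqrt{\mathcal M}\,e^{-(|x|-m(t))_+/4}.$$

For $z_1=0$ and $x=m(t)e_1+z$ we have
$$|x|-m(t)\ge\frac{|z|^2}{2m(t)+|z|}\ge\frac{|\eta|^2}{4+|\eta|}.$$
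So (5.2) yields
$$\mathcal BW^O\le C\sqrt{\mathcal M}\,e^{-\frac\varepsilon2(|x|-m(t))}\le C\sqrt{\mathcal M}\,G\qquad\text{on }\{z_1=0\}.$$
Also $W^O(t_0,\cdot)\le CG$.

Hence, for a constant $C_2$ independent of $T$ and $O$, the function $D=t^{-N-1}(W^O-C_2\sqrt{\mathcal M}\,\overline W)$ satisfies
$$D(t_0,\cdot)\le0,\qquad \mathcal BD\le0\ \text{ on }\{z_1=0\},\qquad D_t-\Delta D+\frac Nt\partial_1D+\frac Dt\le0 .$$
A positive supremum of $D$ would be attained, because $W^O$ decays at infinity. The differential inequality excludes a positive maximum with $z_1>0$. At a positive maximum with $z_1=0$ we would have $\partial_1D\le0$, and so $\mathcal BD>0$. Thus $D\le0$.

It follows that $\mathcal M\le\max(1,C_2\sqrt{\mathcal M})$, so $\mathcal M$ is bounded independently of $T$. Now (5.3) and (F3) give (5.1) for $t\ge t_0+1$, and (F1) covers the remaining times. ∎

### 5.2. The lower bound

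Split the convolution defining $v$ at distance $z/2$ and use (1.2). For $t\ge1$ and $z=x_1-m(t)>0$, this gives
$$u+|v|\le V(z):=C\Big(e^{-z/4}+\int_{|x'|>z/2}|K|\Big).$$
Since $\int|x|^2|K|<\infty$, we have $\int_0^\infty zV(z)\,dz<\infty$.

Let $T\ge3$. We apply Lemma 4.1 on $[1,T-1]$ with
$$p_0(\eta)=c\,(\eta_1)_+^2e^{-|\eta|^2/4},\qquad\xi(t)=m(t)e_1,\qquad R(t)^2=\frac{t(T-t)}T .$$
Relative to $\xi$, the density $p$ is that of a Brownian excursion in the first coordinate and of Brownian bridges in the others. Gaussian integration gives $S=4N$ and $I=N$. Moreover,
$$R'^2=\frac1{4R^2}-\frac1T,\qquad \frac1{R^2}=\frac1t+\frac1{T-t}.$$

The two leading contributions to (4.1) cancel:
$$\int_1^{T-1}\Big(1-\frac{m'^2}4\Big)dt\ge N\log(T-1)-\frac{N^2}4,$$
$$\int_1^{T-1}\Big(\frac{SR'^2}4+\frac I{4R^2}\Big)dt\le\int_1^{T-1}\frac{N\,dt}{2R^2}=N\log(T-1).$$
Since $R(1)=R(T-1)$, we also have $\int R'/R\,dt=0$ and $\left|\int R'm'\,dt\right|\le N\int|R'|\,t^{-1}dt\le C$.

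It remains to bound $\int\mathcal E$. Where $p>0$ we have $|b|+|s|\le C(1+|\eta|+1/z)$, with $z=R\eta_1$. Integrating out the transverse variables gives
$$\mathcal E(t)\le C\int_0^\infty z(1+z)V(z)\,R^{-3}e^{-z^2/(8R^2)}\,dz .$$
Because $\frac12\min(t,T-t)\le R^2\le\min(t,T-t)$,
$$\int_1^{T-1}R^{-3}e^{-z^2/(8R^2)}dt\le C\int_1^\infty t^{-3/2}e^{-z^2/(8t)}dt\le\frac C{1+z}.$$
Thus $\int_1^{T-1}\mathcal E\le C\int_0^\infty zV\,dz\le C$.

By (F1), $H(1)\ge-C$. So $H(T-1)\ge-C$, uniformly in $T$. The density $p(T-1,\cdot)$ gives mass at least $c$ to $B_1(m(T-1)e_1)$, and $u\le M$. Hence $u(T-1,\cdot)\ge c$ at some point of this ball. By (F2) and rotation,
$$u(T,x)\ge c\qquad\text{whenever }|x|=m(T)\text{ and }T\text{ is large}.$$

Apply Lemma 4.2 with $c_0=0$, starting from these points and from the points of a fixed ball at time $1$. It gives $u(t,x)\ge\delta$ for $|x|\le m(t)-C$ and $t$ large. One more use of (F2) proves (1.3). The convergence to $1$ follows from (1.3) and Lemma 2.3. ∎

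## 6. Proof of Theorem C

From now on, $n=1$, $K$ is attractive, and $k(h)=|K(h)|$ for $h>0$. In this case
$$\mathcal N(\varphi)\le-\int u(x)\int_0^\infty\big(\varphi'(x)-\varphi'(x-h)\big)k(h)\,u(x-h)\,dh\,dx. \tag{6.1}$$

Sufficiency is part of Theorem B. For necessity, assume that $u\ge\delta$ on $[-m(t),m(t)]$ for large $t$. Put
$$U(t,z)=e^zu(t,m(t)+z),\qquad Y(t)=t^{-3/2}\int_0^\infty zU(t,z)\,dz .$$
Estimate (5.1) needs no moment assumption here. It gives
$$U\le C(1+z)(1+z^2/t)^{-3}\ \ (z\ge0),\qquad U\le Me^z\ \ (z\le0),\qquad\int U\,dz\le Ct. \tag{6.2}$$

**Step 1: $Y(T)\ge c$ for large $T$.** We have
$$w(t,y)=t^{-3/2}\int U(t,z)\,\rho\big(z-y-\tfrac32\log t\big)\,dz .$$
For $L\ge0$ let $y_L=-\frac32\log T-L$. By (6.2), $w(t,y_L)\le CT^{-3/2}e^{-\varepsilon L}$ for $T\le t\le2T$. By our assumption, $w(2T,y_0)\ge cT^{-3/2}$.

The function $w$ is a bounded subsolution of the heat equation. At time $T$, the Dirichlet heat kernel of $(y_L,\infty)$ is at most $CT^{-3/2}(y-y_L)(y'-y_L)$. Comparison on $[T,2T]\times[y_L,\infty)$ therefore gives
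$$\begin{aligned}c&\le Ce^{-\varepsilon L}+CL\int(y-y_L)_+\,w(T,y)\,dy\\&\le Ce^{-\varepsilon L}+CL\big(Y(T)+(1+L)T^{-1/2}\big).\end{aligned}$$
Fixing $L$ large proves the claim.

By (6.2), there is then a constant $R$ such that, for large $t$,
$$t^{-3/2}\int_0^{R\sqrt t}zU(t,z)\,dz\ge c. \tag{6.3}$$

**Step 2: dissipation.** Let $f(z)=\big((z-1)e^z+1\big)\mathbf 1_{z>0}$. This function is non-negative, convex and locally $C^{1,1}$. For $z>0$ it satisfies
$$f'=ze^z,\qquad f''-2f'+f=1,\qquad f'-f=e^z-1 .$$
Put $Z(t)=t^{-3/2}\int f(x-m(t))\,u\,dx\ge0$. Use (3.1), and keep in (6.1) only the pairs with $x-h<m(t)<x$. This gives
$$Z'\le t^{-3/2}\int_0^\infty\Big(e^{-z}+\frac3{2t}\Big)U\,dz-t^{-3/2}\int_0^\infty zU\int_z^\infty k(h)\,u(t,m(t)+z-h)\,dh\,dz .$$
By (6.2), (6.3) and our assumption, for large $t$,
$$Z'\le Ct^{-3/2}-c\int_{R\sqrt t}^tk(h)\,dh .$$
Since $Z\ge0$, the last term is integrable in $t$. By Fubini's theorem, $\int^\infty k(h)\,(h^2/R^2-h)\,dh<\infty$. Hence $\int h^2k<\infty$. ∎

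## 7. Proof of Theorem D

Put $\beta=\frac2{2+q}\in(\frac12,1)$. Then $\gamma=2\beta-1=1-q\beta<\beta$.

### 7.1. The optimal path

Fix $a>0$, and in this section let $V(\eta)=aA\eta^{-q}$. Let $\phi$ solve
$$\phi''=2V'(\phi),\qquad\phi(\tfrac12)=h_0,\qquad\phi'(\tfrac12)=0 .$$
It is concave, symmetric about $\frac12$, and satisfies $\phi'^2/4=V(\phi)-V(h_0)$. It falls from $h_0$ to $0$ in time $h_0B_q/(2\sqrt{V(h_0)})$, where
$$B_q=\int_0^1(r^{-q}-1)^{-1/2}dr=\frac{\sqrt\pi\,\Gamma(\frac12+\frac1q)}{\Gamma(\frac1q)}.$$
Choose $h_0$ so that this time is $\frac12$. Then $\phi(0)=\phi(1)=0$ and $V(h_0)=(aA)^\beta B_q^{q\beta}$. Moreover,
$$\phi(\tau)\asymp\min(\tau,1-\tau)^\beta,\qquad|\phi'(\tau)|\le C\min(\tau,1-\tau)^{\beta-1}.$$

Multiplying the ODE by $\phi$ and integrating gives $\int_0^1\phi'^2/4=\frac q2\int_0^1V(\phi)$. The energy identity then gives $(1-\frac q2)\int_0^1V(\phi)=V(h_0)$. Consequently,
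$$\int_0^1\Big(\frac{\phi'^2}4+V(\phi)\Big)d\tau=\int_0^1\Big((1+q)V(\phi)-\frac{\phi'^2}4\Big)d\tau=\Theta(aA). \tag{7.1}$$

For $\theta\ge0$, let $(\mathrm U_\theta)$ denote the statement
$$u(t,x)\le C\exp\Big(-\tfrac12\big(|x|-2t+\theta t^\gamma\big)\Big)\qquad\text{for all }t\ge1,\ x\in\mathbb R .$$
Theorem A and the bound $u\le M$ give $(\mathrm U_0)$.

### 7.2. Upper bound on the front

**Lemma 7.1.** *Suppose that $u\ge a$ on $\{|x|\le2t-C_0t^\gamma\}$ for some $C_0\ge0$ and all large $t$. Then $(\mathrm U_\theta)$ holds for $0\le\theta<\Theta(aA)$.*

*Proof.* Fix a small $\nu>0$. Let $\mu=\phi'/2$ on $[\nu,1-\nu]$, extended continuously by constants to $[0,1]$. For large $T$ put
$$\tau=\frac tT,\quad y=x-2t,\quad \lambda(t)=1+T^{\beta-1}\mu(\tau),\quad E(t)=\int e^{\lambda(t)y}u\,dx .$$
By (3.1) and (6.1),
$$E'\le\int\big(T^{\gamma-1}\mu^2+\lambda'y-P\big)e^{\lambda y}u\,dx,\qquad P=\lambda\int_0^\infty(1-e^{-\lambda h})k(h)\,u(t,x-h)\,dh\ge0 .$$
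For $\tau\notin[\nu,1-\nu]$, this gives $E'\le T^{\gamma-1}\mu^2E$.

Now let $\tau\in[\nu,1-\nu]$ and $\eta=y/T^\beta$. Then $\lambda'y=T^{\gamma-1}V'(\phi)\eta$, and $V'(\phi)$ lies between two negative constants. Since $V$ is convex,
$$V'(\phi)\eta-V(\eta)\le V'(\phi)\phi-V(\phi)=-(1+q)V(\phi)\qquad(\eta>0). \tag{7.2}$$
We claim that, as $T\to\infty$, uniformly in $x\ge0$ and $\tau\in[\nu,1-\nu]$,
$$\lambda'y-P\le T^{\gamma-1}\big(-(1+q)V(\phi)+o(1)\big). \tag{7.3}$$

Let $D=C_0T^\gamma=o(T^\beta)$. For $x\ge0$ we have $u(t,x-h)\ge a$ whenever $(y+D)_+\le h\le t$. Also $\int_t^\infty k=o(T^{\gamma-1})$. Fix $\eta_0$ small and $\eta_1$ large, depending on $\nu$. There are four cases.

- If $y\le-D$, then $P\ge c>0$, whereas $\lambda'y\le CT^{\beta-1}\to0$.
- If $-D\le y\le\eta_0T^\beta$, then $P\ge T^{\gamma-1}(V(\eta_0)-o(1))$ and $\lambda'y\le o(T^{\gamma-1})$. This suffices when $\eta_0$ is small.
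- If $\eta_0\le\eta\le\eta_1$, then $P\ge T^{\gamma-1}(V(\eta)-o(1))$, and (7.2) applies.
- If $\eta\ge\eta_1$, then $\lambda'y\le-c\eta_1T^{\gamma-1}$. This suffices when $\eta_1$ is large.

This proves (7.3).

On $\{x<0\}$ we have $y\le-2\nu T$ and $u\le M$. This region therefore contributes an additive error $O(e^{-\nu T/2})$ to the differential inequality. Since $E(0)\le C$ and $\gamma<1$, Gronwall's lemma gives
$$\limsup_{T\to\infty}T^{-\gamma}\log E(T)\le\int_0^1\mu^2\,d\tau-(1+q)\int_\nu^{1-\nu}V(\phi)\,d\tau .$$
By (7.1), the right side tends to $-\Theta(aA)$ as $\nu\to0$. So for suitable $\nu$ we have $E(T)\le e^{-\theta T^\gamma}$ for all large $T$.

Since $\frac12\le\lambda(T)\le1$ and $u\le M$, it follows that
$$\int e^{(x-2T+\theta T^\gamma)/2}\,u(T,x)\,dx\le1+2M .$$
Now (F3), (F1) and reflection give $(\mathrm U_\theta)$. ∎

### 7.3. Lower bound on the front

**Lemma 7.2.** *Suppose that $(\mathrm U_\theta)$ holds, and that $u\le a$ on $\{|x|\le2t-C_0t^\gamma\}$ for some $C_0\ge0$ and all large $t$. Then*
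$$\liminf_{T\to\infty}T^{-\gamma}\log u\big(T,\pm(2T-\theta T^\gamma)\big)\ge\theta-\Theta(aA).$$

*Proof.* Fix $\nu\in(0,\frac12)$. Apply Lemma 4.1 on $[1,T-1]$, with $p_0$ even and supported in $[-1,1]$, and with
$$Y(t)=T^\beta\phi(t/T),\qquad\xi=2t-\theta t^\gamma+Y,\qquad R=\nu Y .$$
Here $Y\asymp\min(t,T-t)^\beta$, $|Y'|\le C$, and $Y(1)=Y(T-1)$.

Write $\zeta=Y-\theta t^\gamma$, so that $1-\xi'^2/4=-\zeta'-\zeta'^2/4$. Since $\int_1^Tt^{2\gamma-2}dt=o(T^\gamma)$,
$$\int_1^{T-1}\Big(1-\frac{\xi'^2}4\Big)dt\ge T^\gamma\Big(\theta-\int_0^1\frac{\phi'^2}4\,d\tau-o(1)\Big).$$
Also $\bar\eta=0$, $\int R'/R\,dt=0$ and $\int R'^2dt\le C\nu^2T^\gamma$. Because $\beta>\frac12$, we have $\int R^{-2}dt\le C_\nu$.

We now estimate $\mathcal E$. On the support of $p$ we have $z:=x-2t+\theta t^\gamma\ge Y/2$. Splitting the convolution at distance $z/2$ and using $(\mathrm U_\theta)$ gives $u+|v|\le CY^{-q}$ there. Hence
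$$\mathcal E(\tau T)\le C_\nu T^{\gamma-1}\phi(\tau)^{-q},$$
and $\phi^{-q}$ is integrable on $(0,1)$.

Next fix $\tau\in(0,1)$, put $t=\tau T$, and let $T\to\infty$. Then $\int p|s|\to0$. On the support of $p$, we have $b\to2$, $u$ is smaller than any power of $T$, and
$$x-2t\ge\big((1-\nu)\phi(\tau)-o(1)\big)T^\beta .$$
For such $x$, split $\int|K(x-x')|\,u(t,x')\,dx'$ into four parts.

- The set $|x'|\le2t-C_0t^\gamma$ contributes at most $T^{\gamma-1}\big(V((1-\nu)\phi(\tau))+o(1)\big)$.
- The set $2t-C_0t^\gamma\le x'\le2t+T^{\beta/2}$ has length $o(T^\beta)$ and lies at distance $\asymp T^\beta$ from $x$. By the tail asymptotics of $k$, it contributes $o(T^{\gamma-1})$.
- The set $x'\ge2t+T^{\beta/2}$ contributes $o(T^{\gamma-1})$, by $(\mathrm U_\theta)$.
- The set $x'\le-2t+C_0t^\gamma$ contributes $O(T^{-q})=o(T^{\gamma-1})$.

By the reverse Fatou lemma,
$$\limsup_{T\to\infty}T^{-\gamma}\int_1^{T-1}\mathcal E\,dt\le(1-\nu)^{-q}\int_0^1V(\phi)\,d\tau .$$
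Since $H(1)\ge-C$, (4.1) and (7.1) give
$$H(T-1)\ge T^\gamma\big(\theta-\Theta(aA)-C\nu-o(1)\big).$$

The support of $p(T-1,\cdot)$ lies within a bounded distance of $2T-\theta T^\gamma$. So (F2) gives $\log u(T,2T-\theta T^\gamma)\ge H(T-1)-C$. Let $T\to\infty$ and then $\nu\to0$. Reflection gives the other sign. ∎

### 7.4. Conclusion

Let $\delta$ and $C_*$ be the constants of Lemma 4.2 for $c_0=0$. Assume the hypotheses of Lemma 7.2, and let $\sigma>\max\{0,\Theta(aA)-\theta\}$. For large $T$, Lemmas 7.2 and 4.2 give
$$u\big(t,\pm(2T-\theta T^\gamma)\big)\ge\delta\qquad\text{for all }t\ge T+C_*(1+\sigma T^\gamma).$$
Lemma 4.2 also gives $u\ge\delta$ on any fixed interval for large $t$. Varying $T$, we obtain
$$u(t,x)\ge\delta\qquad\text{for }|x|\le2t-(\theta+3C_*\sigma)t^\gamma\text{ and }t\text{ large}. \tag{7.4}$$

**Part (a).** Apply (7.4) with $\theta=0$ and $a=M$. This gives the lower bound for some $\theta_2$. Lemma 7.1 with $a=\delta$ then gives the upper bound for every $\theta_1\in(0,\Theta(\delta A))$.

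**Part (b).** By (a) and Lemma 2.3, $u\to1$ uniformly on $\{|x|\le2t-(\theta_2+1)t^\gamma\}$. So Lemma 7.1 applies with every $a<1$, and $(\mathrm U_\theta)$ holds for every $0\le\theta<\Theta(A)$. This proves the first assertion.

Lemma 7.2 now applies with every such $\theta$ and every $a>1$. Letting $\theta\uparrow\Theta(A)$ and $a\downarrow1$, we can take $\sigma$ arbitrarily small in (7.4). Thus, for every $\theta'>\Theta(A)$, we have $u\ge\delta$ on $\{|x|\le2t-\theta't^\gamma\}$ for large $t$. Lemma 2.3 gives the second assertion. ∎
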